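# SHARP ONE-PATH CRITERIA FOR RANDOM CASCADES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for every dependent cascade, the three questions of Kahane and Peyrière are decided by one series $Y$ summed along the size-biased path. The mass that survives is exactly the mass on which $Y$ converges. The $p$th moment of the total mass is comparable to the $(p-1)$st moment of $Y$, and we find the best constants for every $p>1$. The tails of $Y$ give the local dimensions. No stationarity, ergodicity or moment hypothesis is made, and the initial measure is arbitrary.

## 1. Short history of the problem

Multiplicative cascades are the basic examples in Kahane's theory of positive $T$-martingales [K]. Fix $b\ge2$, and give $T=\{0,\dots,b-1\}^{\mathbf N}$ its $b$-adic metric and Haar measure $\lambda$. Finite words $\gamma$ label the vertices of the $b$-ary tree. We write $|\gamma|$ for the length of $\gamma$, $\gamma*j$ for its children, $t|n=(t_1,\dots,t_n)$, and $\Delta_\gamma$ for the set of $t$ that begin with $\gamma$.

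Suppose that nonnegative *generators* $W_\gamma$ make $Q_n(t)=\prod_{j\le n}W_{t|j}$ a mean-one martingale for each $t$. For any probability $\sigma$ on $T$, the measures $Q_n\sigma$ then converge a.s. to a random measure $Q_\infty\sigma$. One asks (i) how much mass survives in the limit, (ii) which moments the total mass has, and (iii) what the dimensions of the limit are.

**Independent cascades.** For i.i.d. generators and $\sigma=\lambda$, these questions are the subject of the Kahane–Peyrière theorem [KP]. For general $\sigma$, Barral and Jin [BJ] answer (i) when the lower local dimension of $\sigma$ differs from $EW\log_bW$, and in some cases of equality. For the $\beta$-model, in which $W$ takes only one nonzero value, Kahane and Fan gave a potential-theoretic answer; see [BJ, §2.2] and compare [L1].

**Dependent cascades.** Waymire and Williams [WW1, WW2] let the law of a generator depend on those of its ancestors through their values, the generators of one generation being conditionally independent given the earlier generations. They also allow $Q_n(t)$ to carry a *weight*, a function of $t|n$ and $W_{t|0},\dots,W_{t|n}$ that preserves the martingale property. Their method rests on the size-biased law $P_t$, which has density $Q_n(t)$ on the first $n$ generations, together with a Lebesgue decomposition and a submartingale bound. In the form given in the proof of [BJ, Theorem 2.1], it yields

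$$\int P_t\Big(\sum_n\sigma(\Delta_{t|n})Q_n(t)<\infty\Big)\sigma(dt)\le E\,Q_\infty\sigma(T)\le\int P_t\Big(\sup_n\sigma(\Delta_{t|n})Q_n(t)<\infty\Big)\sigma(dt).\tag{1.1}$$

Either inequality can be strict, and Barral and Jin ask when divergence of the series forces degeneracy.

The parallel method for branching processes is due to Lyons, Pemantle and Peres [LPP]. For general type spaces, Biggins and Kyprianou [BK] obtain separate conditions for mean convergence and for degeneracy. Exact criteria are known for branching random walks [L2, AI] and, by recent work of Iyer [I], for single-type processes in varying environments. In both cases the steps along the size-biased path are independent. For i.i.d. models, moments have been studied through perpetuities [AI] and martingale inequalities [HQW].

The results below answer (i)–(iii) with no assumption on the behavior along the path. In particular, for $\sigma=\lambda$ the first inequality in (1.1) is always an equality.

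## 2. Main results

It is convenient to work in the multitype setting of [BK], which also allows dependence between siblings.

**Definition 2.1.** A *cascade* is a family of random *types* $\omega_\gamma$ in a standard Borel space, with $\omega_\emptyset$ fixed, and of *masses* $x_\gamma=x(\omega_\gamma)\in[0,\infty)$, with $x_\emptyset=1$, having the following properties. Given $\mathcal F_n=\sigma\{\omega_\gamma:|\gamma|\le n\}$, the families $(\omega_{\gamma*j})_{j<b}$, $|\gamma|=n$, are independent, the law of each depends only on $\omega_\gamma$, and $E[\sum_jx_{\gamma*j}\mid\mathcal F_n]=x_\gamma$.

A type may record the vertex and its whole ancestry. Let $Z_n(\gamma)$ be the total mass of the descendants of $\gamma$ in generation $n\ge|\gamma|$. Put $Z_n=Z_n(\emptyset)$ and $Z=\limsup Z_n$. The martingale limits $\mu(\Delta_\gamma)=\lim_nZ_n(\gamma)$ define, $P$-a.s., a measure $\mu$ on $T$ of total mass $Z$.

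As in [WW1], the *size-biased probability* $\mathcal Q$ on $\Omega\times T$ is determined by
$$E_{\mathcal Q}\,h(\omega,t|n)=E\sum_{|\gamma|=n}x_\gamma h(\omega,\gamma)\tag{2.1}$$
for $\mathcal F_n$-measurable $h(\cdot,\gamma)\ge0$. Let $\xi_k$ be the total mass of the $b-1$ siblings of $t|k$, and set
$$Y_n=\xi_1+\dots+\xi_n+x_{t|n},\qquad Y=\lim_nY_n .$$
We shall see that the limit exists in $(0,\infty]$, $\mathcal Q$-a.s. The submartingale bound of [WW1] controls $Z$ by the data along the path. Our first theorem is its converse.

**Theorem 2.1** (A switching inequality). *For every cascade and every $r>0$,*
$$E_{\mathcal Q}[Y;\,Z<r]\le E_{\mathcal Q}\min(Z,r).$$

**Theorem 2.2** (An explicit Lebesgue decomposition). *The events $\{Z<\infty\}$ and $\{Y<\infty\}$ agree $\mathcal Q$-a.s., and*
$$P(d\omega)\,\mu(dt)=\mathbf 1(Y<\infty)\,\mathcal Q(d\omega,dt).$$
*In particular $E\mu(T)=\mathcal Q(Y<\infty)$.*

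**Theorem 2.3** (Sharp moment bounds). *Let*
$$c_p=\frac{p}{\Gamma(p)}\Big(\frac{p-1}2\Big)^{p-1}\quad(1<p\le3),\qquad c_p=\frac{\Gamma(p+1)}{2^{p-1}}\quad(p\ge3).$$
*For every cascade, with infinite values allowed,*
$$c_p\,E_{\mathcal Q}Y^{p-1}\le\sup_nEZ_n^p\le E_{\mathcal Q}Y^{p-1}\qquad(1<p\le2),$$
$$E_{\mathcal Q}Y^{p-1}\le\sup_nEZ_n^p\le c_p\,E_{\mathcal Q}Y^{p-1}\qquad(p\ge2).$$
*For each $p>1$ and $b\ge2$, the constants $1$ and $c_p$ are the best possible in the class of Definition 2.1.*

**Theorem 2.4** (Local dimensions). *Put $Y^{(n)}=\lim_m(\xi_{n+1}+\dots+\xi_m+x_{t|m})$. Almost surely, for $\mu$-a.e. $t$ and all large $n$,*
$$n^{-2}\mu(\Delta_{t|n})\le Y^{(n)}\le2n^2\big(2+|\log_2\mu(\Delta_{t|n})|\big)^2\mu(\Delta_{t|n}).$$
*Hence the lower and upper local dimensions of $\mu$ at $t$ are the lower and upper limits of $-n^{-1}\log_bY^{(n)}$.*

For the cascades of Section 1, $Y$ is a random potential of $\sigma$.

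**Theorem 2.5** (Action on an arbitrary measure). *Let $Q_n$ be a dependent cascade in the sense of [WW1], possibly weighted, of mean one, and let $\sigma$ be any probability on $T$. Theorems 2.1, 2.2 and 2.4 and the inequalities of Theorem 2.3 hold for $\mu=Q_\infty\sigma$, with $\mathcal Q=P_t(d\omega)\sigma(dt)$ and*
$$Y=\sum_{n\ge0}\sigma(\Delta_{t|n}\setminus\Delta_{t|n+1})\,Q_n(t)+\sigma\{t\}\lim_nQ_n(t),\tag{2.2}$$
*where $0\cdot\infty=0$. Thus $E[Q_\infty\sigma](dt)=P_t(Y<\infty)\,\sigma(dt)$.*

*Remark 1.* For $\sigma=\lambda$ one has $Y=(1-b^{-1})\sum_nb^{-n}Q_n(t)$. The terms and the tails of a convergent positive series have the same upper exponential rate. The lower local dimension of $Q_\infty\lambda$ is therefore $1-\limsup n^{-1}\log_bQ_n(t)$ at almost every point, which identifies its dimension spectrum.

For i.i.d. generators and general $\sigma$, Kolmogorov's zero-one law gives $P_t(Y<\infty)\in\{0,1\}$. Kahane's regular and singular parts of $\sigma$ are its restrictions to the two corresponding sets of $t$.

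*Remark 2.* The assertions about total masses remain true with countably many children. Split the children off one at a time, using auxiliary vertices that carry the types and the total mass of the remaining ones. This gives a binary cascade with the same $P$, $\mathcal Q$ and $Y$. It also has the same $Z$, since $Z$ is the density in the Lebesgue decomposition of $\mathcal Q(\cdot\times T)$, and the same $\sup_nEZ_n^p$, which is $EZ^p$ if $EZ=1$ and is infinite otherwise. Theorem 2.2 thus gives an exact criterion in the setting of [BK], of which the criterion in [I] is the single-type case.

The proofs have three elements: an exchange of the path with a sibling branch, an energy bound for the Laplace transform, and a comparison with exponential laws. We begin with some facts about size-biasing.

**The size-biased path.** Let $\mathcal S$ be generated by $t$ and by the types of all the vertices $t|k$ and their siblings. The density in (2.1) involves only the type on the path. So, given $\mathcal S$, the subcascades rooted at the siblings keep their original laws, as in [WW1, LPP, BK]. Therefore
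$$E_{\mathcal Q}[Z_n\mid\mathcal S]=Y_n.\tag{2.3}$$
Since $Z_n$ is the density of $\mathcal Q$ on $\mathcal F_n$, the sequence $1/Z_n$ is a $\mathcal Q$-supermartingale. Hence $Z_n\to Z\in(0,\infty]$, $\mathcal Q$-a.s.

Let $\mathcal G_n=\mathcal F_n\vee\sigma\{t|n\}$, and write $Y_n=c+x$ with $x=x_{t|n}$. Then $Y_{n+1}=c+X$, where $X$ is the total mass of the children of $t|n$. Under $\mathcal Q$ its law is size-biased, so concavity gives
$$E_{\mathcal Q}[1/Y_{n+1}\mid\mathcal G_n]=\frac1x\,E\Big[\frac X{c+X};X>0\Big]\le\frac1{c+x}.$$
Thus $1/Y_n$ is also a supermartingale, and $Y$ exists. For $q>0$, Jensen's inequality gives $E_{\mathcal Q}[Y^q\mid\mathcal G_n]\ge E_{\mathcal Q}[1/Y\mid\mathcal G_n]^{-q}\ge Y_n^q$. With Fatou's lemma, this shows that
$$\sup_nE_{\mathcal Q}Y_n^q=E_{\mathcal Q}Y^q.\tag{2.4}$$

**Switching the path.** We prove Theorem 2.1. Fix $n$. Put $R_k=Z_n-Z_n(t|k)$ for $0\le k\le n$, and $R_{n+1}=Z_n$. This sequence is nondecreasing, and $R_0=0$.

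Let $\gamma,\eta$ be distinct siblings in generation $k\le n$. Given $\mathcal F_k$, the variable $Z_n(\eta)$ has mean $x_\eta$ and is independent of $(Z_n(\gamma),Z_n-Z_n(\eta))$. Summing over all such ordered pairs,
$$\begin{aligned}
E_{\mathcal Q}[\xi_k;Z_n<r]&=\sum E[x_\eta Z_n(\gamma);\,Z_n<r]\\
&\le\sum E[x_\eta Z_n(\gamma);\,Z_n-Z_n(\eta)<r]\\
&=\sum E[Z_n(\eta)Z_n(\gamma);\,Z_n-Z_n(\eta)<r]\\
&=E_{\mathcal Q}[R_k-R_{k-1};\,R_k<r].
\end{aligned}$$
The first line uses (2.1) with the path through $\gamma$, and the last uses it with the path through $\eta$. Also $x_{t|n}=R_{n+1}-R_n$. Hence
$$E_{\mathcal Q}[Y_n;Z_n<r]\le E_{\mathcal Q}\sum_{k=1}^{n+1}(R_k-R_{k-1})\mathbf 1(R_k<r)\le E_{\mathcal Q}\min(Z_n,r).$$
Let $n\to\infty$ and apply Fatou's lemma. ∎

**The condition for nondegeneracy.** By (2.3) and Fatou's lemma, $E_{\mathcal Q}[Z\mid\mathcal S]\le Y$, so $Z<\infty$ a.s. on $\{Y<\infty\}$. Theorem 2.1 gives the converse.

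Recall that if a finite measure has density $f_n$ on $\mathcal F_n$, then its absolutely continuous part is $(\lim f_n)P$ and its singular part is carried by $\{\limsup f_n=\infty\}$ [D, Theorem 4.3.5]. For $\mathcal Q(\cdot\times\Delta_\gamma)$ we have $f_n=Z_n(\gamma)\le Z_n$. Since $P(Z=\infty)=0$, the restriction of this measure to $\{Z<\infty\}$ is $\mu(\Delta_\gamma)P$. This proves Theorem 2.2. ∎

**An induction scheme for the moments.** Write $q=p-1$. By (2.4), it suffices to prove the inequalities of Theorem 2.3 between $EZ_n^p=E_{\mathcal Q}Z_n^q$ and $E_{\mathcal Q}Y_n^q$. Those with constant $1$ follow from (2.3) and Jensen's inequality. In particular $EZ_n^2=E_{\mathcal Q}Y_n$, which settles $p=2$.

For the others, allow any root mass $x\ge0$. Associate with a cascade of depth $n$ the *triple* $(x,X,m)$, where $X=Z_n$ is considered in law under $P$, and $m$ is $x$ times the size-biased law of $Y_n/2$. Thus $EX=x$, and $m$ has total mass $x$. Every triple is built by the following operations.

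* *Leaf:* $X=x$ and $m=x\delta_{x/2}$.
* *Sum:* from $(x,X,m)$ and $(\tilde x,\tilde X,\tilde m)$, form $x+\tilde x$, the independent sum $X+\tilde X$, and the measure $m*\delta_{\tilde x/2}+\tilde m*\delta_{x/2}$.
* *Mixture:* average $x$, the law of $X$, and $m$ over a random triple.

Indeed, given the first generation, one takes $b-1$ successive sums of triples of depth $n-1$. One then averages over the first generation.

**An energy bound for the Laplace transform.** The next lemma is modeled on the bounds for tree percolation by effective conductance [L1, M]. The function $u/(2-u)$ and its subadditivity come from that setting; see [LP, Chapter 5].

**Lemma 2.6.** *Let $\phi\in C^1[0,\infty)\cap C^2(0,\infty)$ satisfy $\phi(0)=1$, $\phi(\infty)=0$, $\phi''>0$ and $\phi+\phi'\ge0$. Put $D(a)=\int_0^a\phi'^2$ and $g=\phi^2+D$. Then every triple satisfies*
$$1-Ee^{-X}\le\int g\,dm.$$

*Proof.* Let $\phi_s(\tau)=\phi(s)+\phi'(s)(\tau-s)$ and $D_s(\tau)=D(s)+\phi'(s)^2(\tau-s)$ be the tangent lines at $s$. For $w,x,\tau\ge0$, put
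$$G_s(w,x,\tau)=w\phi_s(\tau)^2+xD_s(\tau).$$
We have $D(\infty)\le1$, and $s\phi'(s)\to0$ as $s\to\infty$ by convexity. So $G_s\to G_\infty:=xD(\infty)$ locally uniformly. Consequently
$$G(w,x,\tau)=\max_{\tau\le s\le\infty}G_s(w,x,\tau)$$
exists and is continuous. It is nondecreasing in $w$ and subadditive in $(w,x)$. Note that
$$\partial_sG_s=2\phi''(s)(\tau-s)\big[w\phi_s(\tau)+x\phi'(s)\big].\tag{2.5}$$
For $0\le u\le1$ and $a\ge0$, define
$$w(u)=\frac{2u}{2-u},\qquad B_a(u,x)=G\big(w(u),x,a+x/2\big).$$
We shall use the identities
$$w(1-e^{-\ell})=2\tanh(\ell/2),\qquad w(u)\,v^2=\max_{k\in\mathbf R}\big[uk^2-2(k-v)^2\big].\tag{2.6}$$

We first show that $B_a$ is convex. Write $\tau=a+x/2$. For fixed finite $s$,
$$\beta_s(u,x):=G_s(w(u),x,\tau)=\max_k\big[uk^2-2(k-\phi_s(\tau))^2+xD_s(\tau)\big].$$
The terms in $x^2$ cancel, so the bracket is affine in $(u,x)$. Thus $\beta_s$ is convex, and so is the linear function $\beta_\infty$.

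Fix an interior point $(u_0,x_0)$, with corresponding values $w_0,\tau_0$, and fix a maximizing $s$. Then $B_a=\beta_s$ at this point. If $s>\tau_0$, then $B_a\ge\beta_s$ nearby. If $s=\tau_0$, then (2.5) forces $w_0\phi(s)+x_0\phi'(s)\ge0$. In that case, near the point,
$$B_a-\beta_s\ge G_\tau-G_s=\phi''(s)\big[w_0\phi(s)+x_0\phi'(s)+o(1)\big](\tau-s)^2 .$$
In both cases the lower second symmetric derivative of $B_a$ at the point is nonnegative in every direction. A continuous function with this property at every point is convex, by Schwarz's criterion. Convexity extends to the boundary by continuity.

We now claim that every triple satisfies, with $u=1-Ee^{-X}$,
$$B_a(u,x)\le\int g(a+y)\,m(dy)\qquad\text{for all }a\ge0.\tag{2.7}$$

For a leaf, $w(u)=2\tanh(x/2)\le x$. For $s\ge\tau$ we have $\phi_s(\tau)+\phi'(s)\ge\phi(s)+\phi'(s)\ge0$. So (2.5) gives $G(x,x,\tau)=G_\tau(x,x,\tau)=xg(\tau)$, and (2.7) follows.

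For a sum, the new value $u^+$ satisfies $1-u^+=(1-u)(1-\tilde u)$. Since $\tanh$ is subadditive, $w(u^+)\le w(u)+w(\tilde u)$. Hence
$$B_a(u^+,x+\tilde x)\le B_{a+\tilde x/2}(u,x)+B_{a+x/2}(\tilde u,\tilde x),$$
which gives (2.7).

For a mixture, use convexity and Jensen's inequality. This proves the claim.

Finally, take $a=0$ and $v=\phi(x/2)$. Cauchy–Schwarz gives $xD(x/2)\ge2(1-v)^2$. So, by (2.6) with $k=1$,
$$B_0(u,x)\ge w(u)v^2+2(1-v)^2\ge u.\qquad∎$$

**Moments of order less than three.** Let $0<q<2$, $q\ne1$, and choose
$$\phi(a)=\frac1{\Gamma(1+q)}\int_0^\infty e^{-y-qa/y}\,y^q\,dy.\tag{2.8}$$
Clearly $\phi''>0$, and integration by parts gives
$$a\phi''=q(\phi+\phi').\tag{2.9}$$
So Lemma 2.6 applies. The standard integral and series for the Bessel function $K_q$ give
$$-\phi'(a)=\Gamma(1-q)\sum_{k\ge0}\frac1{k!}\Big[\frac{(qa)^k}{\Gamma(k+1-q)}-\frac{(qa)^{k+q}}{\Gamma(k+1+q)}\Big].$$
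With $\rho=\min(2,1+q)$, it follows that as $a\to0$,
$$-\phi'(a)=1+\frac{qa}{1-q}-\alpha_qa^q+O(a^\rho),\qquad\alpha_q=\frac{q^q\,\Gamma(1-q)}{\Gamma(1+q)}.\tag{2.10}$$
Thus $\phi=1-a+O(a^\rho)$, $D=a+O(a^\rho)$, and
$$1+\phi\phi'-D=\alpha_qa^q+\frac{qa}{q-1}+O(a^\rho).$$

Let $\chi=\mathbf 1(q>1)$. By (2.9), the derivative of $a^{-q}(D-\phi\phi')$ is $-qa^{-1-q}g$. Hence
$$\int_0^\infty\frac{1-g(a)-\chi a}{a^{1+q}}\,da=\lim_{\varepsilon\to0}\Big[\frac{(1+\phi\phi'-D)(\varepsilon)}{q\,\varepsilon^q}-\frac{\chi\,\varepsilon^{1-q}}{q-1}\Big]=\frac{\alpha_q}q,\tag{2.11}$$
and the integral converges absolutely.

For an integer $N$ with $N<p<N+1$, and for $X\ge0$ with $EX^N<\infty$, one has
$$\Gamma(-p)\,EX^p=\int_0^\infty\Big(Ee^{-\theta X}-\sum_{k=0}^N\frac{(-\theta)^kEX^k}{k!}\Big)\frac{d\theta}{\theta^{1+p}},\tag{2.12}$$
where the integrand has constant sign.

Take $X=Z_n$ with root mass $1$. If $q>1$ we may assume $E_{\mathcal Q}Y_n^q<\infty$, so that $EX^2/2=\int y\,dm<\infty$. Multiply all masses by $\theta$ and apply Lemma 2.6. This shows that the parenthesis in (2.12) is at least
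$$\theta\int\big(1-g(\theta y)-\chi\theta y\big)\,m(dy).$$
By (2.11) and the identity $\Gamma(1-q)=pq\,\Gamma(-p)$,
$$\Gamma(-p)\,EZ_n^p\ge\frac{\alpha_q}{q\,2^q}\,E_{\mathcal Q}Y_n^q=\Gamma(-p)\,c_p\,E_{\mathcal Q}Y_n^q.\tag{2.13}$$
Since $\Gamma(-p)$ is positive for $1<p<2$ and negative for $2<p<3$, both required inequalities follow. ∎

**Moments of order at least three.** Here we compare $X$ with mixtures of exponential laws, as Yaglom's theorem suggests. Let $N\ge3$ be the integer part of $p$. Suppose that a function $f$ on $(-\infty,0]$ has an expansion $\sum_{j\le N}f_jz^j+o(z^N)$ at $0$. For $z<0$ and $0\le k\le N+1$, write
$$f^{[k]}(z)=z^{-k}\Big(f(z)-\sum_{j<k}f_jz^j\Big).$$
These remainders obey the product rule
$$(fh)^{[k]}=\sum_{j<k}f_j\,h^{[k-j]}+f^{[k]}h.\tag{2.14}$$
Let $\mathcal C$ be the cone of such functions $H$ with
$$H_0=H_1=H_2=0,\qquad H_3\ge0,\qquad H^{[k]}\ge0\quad(4\le k\le N+1).$$
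Its members have $H_k\ge0$ for all $k\le N$. It contains $z^3Ee^{zV}$ and $z^4Ee^{zV}$ whenever $V\ge0$ has all moments.

Put $e_y=(1-yz)^{-1}$, the moment generating function of the exponential law of mean $y$. For a triple, set
$$M(z)=Ee^{zX},\qquad L(z)=1+z\int e_y\,m(dy).$$
Then $0\le M\le1$ and $L\le1$. When the moments exist, $M^{[k]}\ge0$ and $L^{[k]}=\int y^{k-1}e_y\,dm\ge0$ for $k\ge1$.

**Lemma 2.7.** *If $\int y^{N-1}dm<\infty$, then $EX^N<\infty$ and $L-M\in\mathcal C$.*

*Proof.* For a leaf,
$$L-M=\tfrac12(xz)^3\,e_{x/2}\int_0^1v(1-v)e^{vxz}\,dv\in\mathcal C.$$
For a mixture, almost every constituent satisfies the hypothesis. The inequalities $M_k\le L_k$ give integrability, and the conclusion follows by linearity.

For a sum, both constituents satisfy the hypothesis. Let $L^+$ be the new function $L$. Repeated use of $e_y-e_{\tilde y}=(y-\tilde y)z\,e_ye_{\tilde y}$ gives
$$L^+-L\tilde L=\iint\Big[\frac{z^4}2(y-\tilde y)^2e_y^2e_{\tilde y}^2+\frac{z^3}4\big(\tilde x\,e_y^2e_{y+\tilde x/2}+x\,e_{\tilde y}^2e_{\tilde y+x/2}\big)\Big]m(dy)\,\tilde m(d\tilde y).$$
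The integrand lies in $\mathcal C$. Its coefficients up to order $N$ pass through the integral by dominated convergence, so $L^+-L\tilde L\in\mathcal C$.

It remains to treat
$$J=L\tilde L-M\tilde M=\tilde LH+M\tilde H,\qquad H=L-M,\quad\tilde H=\tilde L-\tilde M.$$
Clearly $J_0=J_1=J_2=0$ and $J_3=H_3+\tilde H_3\ge0$. For $k\ge5$, write $H=H_3z^3+z^4H^{[4]}$ and use (2.14):
$$(\tilde LH)^{[k]}=H_3\tilde L^{[k-3]}+H^{[4]}\tilde L^{[k-4]}+\sum_{j<k-4}\tilde L_jH^{[k-j]}\ge0.$$
The same argument applies to $M\tilde H$.

The case $k=4$ needs a separate argument, because $\tilde L$ may be negative. Fix $z<0$, and put $\varepsilon=H_3|z|^3$ and $\tilde\varepsilon=\tilde H_3|z|^3$. Since $H^{[4]},\tilde H^{[4]}\ge0$, the point $(L,\tilde L)$ lies in the rectangle $[M-\varepsilon,1]\times[\tilde M-\tilde\varepsilon,1]$. At each corner the product of the coordinates is at least $M\tilde M-\varepsilon-\tilde\varepsilon$. By bilinearity the same holds for $L\tilde L$, which says that $J^{[4]}\ge0$. ∎

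We may assume $E_{\mathcal Q}Y_n^q<\infty$, so the lemma applies. If $p=N$, the inequality $M_N\le L_N$ is the desired bound. Otherwise, integrate $M^{[N+1]}(-\theta)\le L^{[N+1]}(-\theta)$ against $\theta^{N-p}d\theta$. By (2.12),
$$|\Gamma(-p)|\,EX^p\le\frac\pi{|\sin\pi p|}\int y^{p-1}\,dm.$$
By the reflection formula, this is $EZ_n^p\le\Gamma(p+1)2^{1-p}E_{\mathcal Q}Y_n^{p-1}$. ∎

**Optimality of the constants.** A deterministic cascade has $Y=Z=1$, so the constant $1$ is attained. This also covers $c_2=1$.

For the other $c_p$, start one active particle at time $1$. An active particle splits in two at rate $1$, dies at rate $1$, and may also *freeze*, according to a rule specified below. A frozen particle has exactly one frozen descendant in each later generation. Give all these particles mass $1$, and fill the unused vertices with mass $0$. With state and birth time as the type, the genealogy is a cascade.

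The active particles form a subtree of a critical Galton–Watson tree, so they are finitely many, and $Z$ is the number that freeze. By (2.1), the size-biased particle never dies, splits at rate $2$, and freezes by the original rule. Given its freezing time $\zeta$, the variable $Y-1$ is therefore Poisson with mean $2(\zeta-1)$. In both examples below $E_{\mathcal Q}Y^q<\infty$, so $Z_n$ is bounded in $L^p$ and $\sup_nEZ_n^p=EZ^p$.

Put $\kappa=1-e^{-\theta}$, and let $u(\tau)=1-Ee^{-\theta Z}$ for the process started at time $\tau$.

For $p\ge3$, freeze all particles at time $1+R$. The backward equation is $u'=u^2$ with $u(1+R)=\kappa$, so $u(1)=\kappa/(1+R\kappa)$. Thus $Z>0$ with probability $1/(1+R)$, and it is then geometric with mean $1+R$. As $R\to\infty$,
$$EZ^p\sim\Gamma(p+1)R^q,\qquad E_{\mathcal Q}Y^q\sim(2R)^q.$$
The ratio tends to $c_p$.

For $p<3$, $p\ne2$, freeze at rate $r/\tau$ at time $\tau$, where $r$ is slightly larger than $q$. Then $\mathcal Q(\zeta>\tau)=\tau^{-r}$, so
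$$E_{\mathcal Q}Y^q\sim\frac{q\,2^q}{r-q}\qquad(r\downarrow q).$$
The backward equation is now $u'=u^2+(r/\tau)(u-\kappa)$. It has at most one bounded nonnegative solution, since a nonzero difference of two such solutions would grow at least like $\tau^r$. Let $\phi$ be the function (2.8) with $r$ in place of $q$. By (2.9), the solution is $u(\tau)=-\kappa\phi'(\kappa\tau)/\phi(\kappa\tau)\in[0,\kappa]$. Hence (2.10) gives
$$Ee^{-\theta Z}=1-\theta+d_r\theta^2+\alpha_r\theta^{1+r}+O\big(\theta^{\min(3,2+r)}\big),$$
uniformly for $\theta\le1$ and $r$ near $q$, with $d_r$ bounded. If $q>1$, then necessarily $d_r=EZ^2/2$. By (2.12),
$$\Gamma(-p)\,EZ^p=\frac{\alpha_r}{r-q}+O(1).$$
The ratio $EZ^p/E_{\mathcal Q}Y^q$ therefore tends to $\alpha_q/(q2^q\Gamma(-p))$, which is $c_p$ as in (2.13). This completes the proof of Theorem 2.3. ∎

**The local dimensions.** Put $Z^{(n)}=\lim_mZ_m(t|n)$. Given $\mathcal G_n$, the subcascade at $t|n$, together with the rest of the path, is a size-biased cascade with root mass $x_{t|n}>0$. Hence $Z^{(n)}>0$ a.s., and Theorem 2.1 gives, after scaling, $E_{\mathcal Q}[Y^{(n)};Z^{(n)}<r]\le r$. By Markov's inequality, for $n\ge1$ and $j\in\mathbf Z$,
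$$\mathcal Q\big(Z^{(n)}<2^j,\ Y^{(n)}>n^2(1+j^2)2^j\big)\le\frac1{n^2(1+j^2)}.$$
As in (2.3), $E_{\mathcal Q}[Z^{(n)}\mid\mathcal S]\le Y^{(n)}$, so also $\mathcal Q(Z^{(n)}>n^2Y^{(n)})\le n^{-2}$.

By the Borel–Cantelli lemma, $\mathcal Q$-a.s. only finitely many of all these events occur. By Theorem 2.2 the same holds $P(d\omega)\mu(dt)$-a.e., and there $Z^{(n)}=\mu(\Delta_{t|n})<\infty$. Choosing $j$ with $2^{j-1}\le Z^{(n)}<2^j$ gives the inequalities of Theorem 2.4. They imply
$$\log Y^{(n)}=\log Z^{(n)}+O\big(\log n+\log(2+|\log Z^{(n)}|)\big).$$
So $n^{-1}\log Y^{(n)}$ and $n^{-1}\log Z^{(n)}$ have the same limit points in $[-\infty,0]$. ∎

**The action on a measure.** Finally, we prove Theorem 2.5. Let the type of $t|n$ be $(t|n,W_{t|0},\dots,W_{t|n-1})$, and put
$$x_{t|n}=\sigma(\Delta_{t|n})\,Q_{n-1}(t),\qquad Q_{-1}=1.$$
This is a cascade in the sense of Definition 2.1. It has $Z_{n+1}=Q_n\sigma(T)$, $\mu=Q_\infty\sigma$, $\mathcal Q=P_t(d\omega)\sigma(dt)$, and
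$$\xi_{n+1}=\sigma(\Delta_{t|n}\setminus\Delta_{t|n+1})\,Q_n(t).$$

It remains to identify $\lim x_{t|n}$ when $\sum\xi_k<\infty$. This limit exists because $Y_n$ converges. Under $P_t$ the sequence $1/Q_n(t)$ is a supermartingale, so $Q_n(t)$ converges in $(0,\infty]$. This proves (2.2) when $\sigma\{t\}>0$.

Suppose that $\sigma\{t\}=0$. Since the limit of $Q_n(t)$ is positive, infinitely many $n$ satisfy $Q_n(t)\le2\inf_{k\ge n}Q_k(t)$. For these $n$,
$$x_{t|n+1}\le2\sum_{k>n+1}\xi_k\longrightarrow0.$$
So the limit is $0$, and (2.2) holds in this case too. ∎
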